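\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{url}
\usepackage{hyperref}

\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title{Partitioning graphs with no $K_t$ minor into graphs with no $K_s$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ding, Oporowski, Sanders and Vertigan conjectured that the vertices of a graph with no $K_t$ minor can be split into $t-s+1$ sets, each inducing a graph with no $K_s$ minor. The case $s=2$ is Hadwiger's Conjecture, which was recently disproved. For large $t$ the conjecture was known to hold only when $t-s\le 2$. Adapting the precoloring method that Norin and Song used for odd minors, we show that $O((t/s)\log^5 t)$ sets suffice. This is optimal up to the power of the logarithm, and it proves the conjecture whenever both $s$ and $t-s$ are at least $C\log^5 t$, for an absolute constant $C$.
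\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. For an integer $s\ge 2$, let $\chi_s(G)$ be the least number of colors with which the vertices of a graph $G$ can be colored so that no color class induces a graph with a $K_s$ minor. Thus $\chi_2$ is the chromatic number and $\chi_3$ is the vertex arboricity. For $t\ge s\ge2$, let $f(t,s)$ be the maximum of $\chi_s(G)$ over all graphs $G$ with no $K_t$ minor.

In 2000, Ding, Oporowski, Sanders and Vertigan~\cite{DOSV} proposed the following (see also Seymour's survey~\cite{Sey}).

\begin{conj}[\cite{DOSV}]\label{c:dosv}
For all integers $t\ge s\ge2$, we have $f(t,s)\le t-s+1$.
\end{conj}

Conjecture~\ref{c:dosv} descends from a problem of Chartrand, Geller and Hedetniemi~\cite{CGH}, and its case $s=2$ is Hadwiger's Conjecture~\cite{Had}. It is trivial for $s=t$, and for $s=t-1$ it follows by coloring the layers of a breadth-first search alternately. Gon\c{c}alves~\cite{Gon} proved it for $s=t-2$. At the other end, OpenAI~\cite{OAI} has recently disproved Hadwiger's Conjecture, so Conjecture~\ref{c:dosv} fails for $s=2$. The question is therefore for which $s$ it holds.

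Iterating Gon\c{c}alves' theorem gives a bound on $f(t,s)$ that is exponential in $t-s$. Otherwise, the best bound we know of comes from the inequality $f(t,s)\le f(t,2)$ and the following theorem of Norin and Steiner~\cite{NSt}, for which Postle and Wood~\cite{PW} obtained an explicit constant.

\begin{thm}[\cite{NSt}]\label{t:linear}
Graphs with no $K_t$ minor have chromatic number $O(t)$.
\end{thm}

Results on improper colorings also use a linear number of colors. For instance, van den Heuvel and Wood~\cite{vdHW} proved that $2t-2$ colors suffice to make every monochromatic component have at most $\lceil (t-2)/2\rceil$ vertices. To our knowledge, no bound of the form $o(t)$ was known even for $f(t,\lfloor t/2\rfloor)$.

We determine $f(t,s)$ for all $t$ and $s$, up to a polylogarithmic factor.

\begin{thm}\label{t:main}
There is a constant $C$ such that, for all integers $t\ge s\ge 2$,
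\[
\frac ts\ \le\ f(t,s)\ \le\ C\,\frac ts\,\log^5 t .
\]
\end{thm}

This proves Conjecture~\ref{c:dosv} for all but $O(\log^5t)$ values of $s$.

\begin{cor}\label{c:main}
With $C$ as in Theorem~\ref{t:main}, Conjecture~\ref{c:dosv} holds whenever $\min\{s,t-s\}\ge 2C\log^5t$.
\end{cor}

\begin{proof}
If $s\le t/2$, then $f(t,s)\le t/2\le t-s$. If $s>t/2$, then $f(t,s)\le 2C\log^5t\le t-s$.
\end{proof}

We do not decide the conjecture in the two remaining ranges, $3\le s<2C\log^5t$ and $3\le t-s<2C\log^5t$. Random graphs show that the logarithmic factor in Theorem~\ref{t:main} cannot be removed altogether.

\begin{prop}\label{p:lower}
There is a constant $\varepsilon>0$ such that, if $t$ is sufficiently large and $\log t\le s\le t$, then
\[
f(t,s)\ge \varepsilon\,\frac ts\sqrt{\frac{\log t}{\log s}}.
\]
\end{prop}

Sections~\ref{s:main} and~\ref{s:small} contain the proof of Theorem~\ref{t:main}, and Section~\ref{s:lower} that of Proposition~\ref{p:lower}.

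\subsubsection*{Notation}

We write $\v(G)$, $\e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. We call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected. So $G$ has a $K_t$ minor exactly when it has $t$ disjoint connected sets, every two of which are joined by an edge. Colorings need not be proper, and $\log$ is the natural logarithm.

All tree-decompositions $(T,\{W_x\}_{x\in V(T)})$ are rooted. If $x$ has parent $y$, the \emph{adhesion set} of $x$ is $Z_x=W_x\cap W_y$; the root has $Z_x=\emptyset$. The sets $W_x-Z_x$ partition $V(G)$. The \emph{torso} $R_x$ is obtained from $G[W_x]$ by adding edges so that $Z_x$, and the adhesion set of each child of $x$, become cliques. The \emph{reduced torso} is $J_x=R_x\setminus Z_x$. We use two standard properties of clique-sums. For every $U\subseteq V(G)$:
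\begin{itemize}
\item[(T1)] if $G[U]$ has a $K_s$ minor, then so does $R_x[U\cap W_x]$ for some $x$;
\item[(T2)] the treewidth of $G[U]$ is at most the largest treewidth of the graphs $R_x[U\cap W_x]$.
\end{itemize}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Here we derive Theorem~\ref{t:main} from four ingredients. The last of them, Theorem~\ref{t:small}, is proved in Section~\ref{s:small}.

The plan is modeled on the work of Norin and Song~\cite{NS} on odd minors. They extend precolorings across separations of order $l$, at a total cost of $2l$ colors~\cite[Lemma 2.1]{NS}, and they color small graphs by repeatedly removing a large independent set~\cite[Corollary 2.5]{NS}. Two things change for $\chi_s$. First, a separation of order $l$ costs only $2l/s$ colors, because only the colors that appear often on the separator need to be avoided. Second, the far side of a separation cannot be ignored, because monochromatic paths through it contribute to minors on the near side. We therefore color torsos, and we must arrange for these to be minors of the original graph.

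The first ingredient is the counterpart of the precoloring lemma of~\cite{NS}.

\begin{lem}\label{l:extend}
Let $s\ge2$, $k$ and $l$ be positive integers, and let $r=\lfloor s/2\rfloor+1$. Suppose that $G$ has a tree-decomposition with $|Z_x|\le l$ and $\chi_r(J_x)\le k$ for every node $x$. Then $\chi_s(G)\le k+2l/s$.
\end{lem}

\begin{proof}
We use $k+\lfloor 2l/s\rfloor$ colors and treat the nodes in order of depth. When we reach $x$, the vertices of $W_x$ that are already colored are exactly those of $Z_x$. Call a color \emph{heavy at $x$} if it appears at least $s/2$ times on $Z_x$. At most $\lfloor 2l/s\rfloor$ colors are heavy at $x$. Use $k$ of the other colors to color $J_x$ so that no color class of $J_x$ has a $K_r$ minor.

Let $U$ be a color class of the final coloring. By (T1), it suffices to show that $R_x[U\cap W_x]$ has no $K_s$ minor, which we do by induction on the depth of $x$. Suppose first that the color of $U$ is heavy at $x$. Then $x$ is not the root, and $U\cap W_x\subseteq Z_x$. As $Z_x$ is a clique in the torso of the parent of $x$, the induction hypothesis gives $|U\cap W_x|<s$, as required. Suppose next that the color is not heavy at $x$. Then $|U\cap Z_x|\le\lceil s/2\rceil-1=s-r$. A $K_s$ minor in $R_x[U\cap W_x]$ would therefore leave a $K_r$ minor in a color class of $J_x$, which is impossible.
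\end{proof}

The second ingredient reduces the problem to graphs whose treewidth is polynomial in $t$. A \emph{layering} of a graph is a partition of its vertices into layers $L_0,L_1,\ldots$ such that the ends of every edge lie in the same layer or in consecutive layers. A graph has \emph{layered treewidth} at most $\ell$ if it has a layering and a tree-decomposition in which each bag has at most $\ell$ vertices in each layer.

Gorsky, Seweryn and Wiederrecht~\cite{GSW} proved the Graph Minor Structure Theorem with polynomial bounds: every graph with no $K_t$ minor is obtained by clique-sums from graphs that, after the deletion of $a$ vertices, embed in a surface of Euler genus $g$ with $p$ vortices of width $q$, where $a,g,p,q$ are bounded by a polynomial in $t$. Dujmovi\'c, Morin and Wood~\cite{DMW} showed that a graph with such an embedding has layered treewidth at most $(q+1)(2g+2p+3)$. Together these results give the following.

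\begin{thm}[\cite{GSW,DMW}]\label{t:structure}
There is a positive integer $c$ such that, for every $t\ge2$, every graph with no $K_t$ minor has a tree-decomposition in which each torso $R_x$ has a set $A_x$ of at most $t^c$ vertices such that $R_x\setminus A_x$ has layered treewidth at most $t^c$.
\end{thm}

The next statement is a theorem of DeVos et al.~\cite{DeVos} with these bounds substituted. We include the short deduction.

\begin{cor}\label{c:tw}
If $t\ge 2$ and $G$ has no $K_t$ minor, then $V(G)$ can be partitioned into two sets, each inducing a graph of treewidth less than $5t^c$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:structure}. A clique of $R_x\setminus A_x$ lies in one bag and in two layers, so it has at most $2t^c$ vertices. Hence $|Z_x|\le3t^c$. For each node $x$, color every vertex of $W_x-(Z_x\cup A_x)$ by the parity of its layer in $R_x\setminus A_x$, and color $A_x-Z_x$ arbitrarily with the same two colors. Let $U$ be a color class. After the at most $4t^c$ vertices of $Z_x\cup A_x$ are deleted from $R_x[U\cap W_x]$, each component lies in a single layer, and so has treewidth less than $t^c$. The result follows from (T2).
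\end{proof}

The third ingredient, Theorem~\ref{t:reduce}, provides decompositions to which Lemma~\ref{l:extend} can be applied. Its proof uses the following lemma, which adapts the bag-marking procedure behind the protrusion decompositions of Kim et al.~\cite{Kim}. The feature we need is that the neighborhoods in (ii) are cliques in one and the same minor.

\begin{lem}\label{l:mark}
Let $G$ be a graph of treewidth less than $w$, let $P\subseteq V(G)$ be connected, and let $Z=N(P)$. Then there are a non-empty set $B\subseteq P$ with $|B|\le w(|Z|^2+1)$ and a graph $F$ with vertex set $Z$ such that
\begin{itemize}
\item[(i)] there are pairwise disjoint connected sets $Y_e\subseteq P$, for $e\in E(F)$, such that both ends of $e$ lie in $N(Y_e)$; and
\item[(ii)] if $D$ is the vertex set of a component of $G[P-B]$, then $|N(D)\cap B|\le2w$ and $N(D)\cap Z$ is a clique of $F$.
\end{itemize}
\end{lem}

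\begin{proof}
Take a tree-decomposition $(T,\{W_x\})$ of $G[P]$ whose bags have size at most $w$ and whose root bag is non-empty. Let $P_x$ be the union of the bags of $x$ and its descendants. We build a set $M$ of nodes together with the graph $F$, starting with $M=\emptyset$ and $E(F)=\emptyset$.

At any stage, call a connected set $Y\subseteq P$ a \emph{link} if $Y$ is disjoint from the bags of all nodes in $M$, and $N(Y)$ contains two vertices of $Z$ that are non-adjacent in $F$. While a link exists, choose a node $x$ of maximum depth such that $P_x$ contains a link $Y$. Choose non-adjacent vertices $u,v$ of $F$ in $N(Y)$, add the edge $e=uv$ to $F$, set $Y_e=Y$, and add $x$ to $M$.

Consider this step and a link $Y'$ chosen later. Then $Y'$ was already a link at this step, and $Y'\cap W_x=\emptyset$. If $Y'$ met $P_x$, then, being connected, it would be contained in $P_y$ for a child $y$ of $x$, contrary to the choice of $x$. Thus $Y'\cap Y=\emptyset$, and (i) holds.

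The process stops after at most $\binom{|Z|}{2}$ steps. Add the root to $M$, and let $M'$ be the closure of the resulting set under taking lowest common ancestors. Then $|M'|\le 2\binom{|Z|}{2}+1\le|Z|^2+1$, and each component of $T\setminus M'$ has at most two neighbors in $M'$, one above it and one below it. Let $B$ be the union of the bags of the nodes in $M'$, and let $D$ be as in (ii). The nodes whose bags meet $D$ lie in a single component $T'$ of $T\setminus M'$. Each vertex of $N(D)\cap B$ belongs to a bag of $T'$ and to a bag of $M'$, and hence to the bag of a neighbor of $T'$. So $|N(D)\cap B|\le2w$. Finally, $D$ is not a link when the process stops, so $N(D)\cap Z$ is a clique of $F$.
\end{proof}

\begin{thm}\label{t:reduce}
Let $G$ be a graph with no $K_t$ minor and with treewidth less than $w$. Then there is a partition $(V_0,V_1)$ of $V(G)$ such that each $G[V_i]$ has a tree-decomposition in which, for every node $x$, we have $|Z_x|<t$, and $J_x$ is a minor of $G$ with at most $w(2w+t)^2$ vertices.
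\end{thm}

\begin{proof}
We define a rooted forest whose nodes are connected subsets of $V(G)$. Its roots, of depth $0$, are the vertex sets of the components of $G$. For a node $P$, let $B_P$ and $F_P$ be given by Lemma~\ref{l:mark}. The children of $P$ are the vertex sets of the components of $G[P-B_P]$. The sets $B_P$ partition $V(G)$. For $i\in\{0,1\}$, let $V_i$ be the union of the sets $B_P$ over the nodes $P$ whose depth is congruent to $i$ modulo $2$.

By Lemma~\ref{l:mark}(i), each $F_P$ is a minor of $G$, so its cliques have fewer than $t$ vertices. If $D$ is a child of $P$, then
\begin{equation}\label{e:child}
N(D)\subseteq B_P\cup N(P),\quad\text{and $N(D)-B_P$ is a clique of $F_P$.}
\end{equation}
Hence $|N(D)|<2w+t$. The roots have empty neighborhoods, and it follows that $|B_P|\le w(2w+t)^2$ for every node $P$.

Fix $i\in\{0,1\}$. Form a tree $T$ on the nodes whose depth is congruent to $i$, together with a new root that has an empty bag. The nodes of depth $i$ are the children of the new root, and the parent in $T$ of any deeper node is its grandparent in the forest. Give the node $P$ the bag
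\[
W_P=B_P\cup(N(P)\cap V_i).
\]
If $P$ has depth $i$, then $N(P)\cap V_i=\emptyset$. Now let $Q$ be a node of $T$ that has parent $D$ and grandparent $P$ in the forest. Since $B_D\cap V_i=\emptyset$, two applications of \eqref{e:child} show that $N(Q)\cap V_i$ is a clique of $F_D$ and is contained in $W_P$. Also $B_Q\cap W_P=\emptyset$.

It follows that the bags containing a vertex $v\in B_P\subseteq V_i$ form a subtree of $T$ with root $P$. Next, let $uv$ be an edge of $G[V_i]$ with $u\in B_P$ and $v\in B_Q$, where $Q$ is at least as deep as $P$. Then either $P=Q$ or $u\in N(Q)$, and in both cases $u,v\in W_Q$. So we have a tree-decomposition of $G[V_i]$. Its adhesion sets are $Z_Q=N(Q)\cap V_i$, and they have fewer than $t$ vertices.

The reduced torso $J_P$ has vertex set $B_P$. Each of its edges is an edge of $G$, or an edge of $F_D$ for some child $D$ of $P$ in the forest. These children are disjoint from each other and from $B_P$. For each such $D$, and each edge $e$ of $F_D$ with both ends in $B_P$, contract the set $Y_e\subseteq D$ given by Lemma~\ref{l:mark}(i) into one end of $e$. All these sets are pairwise disjoint, so $J_P$ is a minor of $G$.
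\end{proof}

Theorem~\ref{t:reduce} plays the role that the reduction of Delcourt and Postle~\cite{DP} to small graphs plays for proper colorings. The fourth ingredient deals with the small graphs.

\begin{thm}\label{t:small}
Let $t\ge r\ge2$ and $\lambda$ be integers with $2^\lambda\ge2t$. Let $G$ be a graph with no $K_t$ minor and with $\v(G)\le2^\lambda$. Then $G$ has an induced subgraph with no $K_r$ minor and with at least
\[
\frac{r}{2^{21}\,t\lambda^4}\cdot\v(G)
\]
vertices.
\end{thm}

\begin{cor}\label{c:small}
Under the hypotheses of Theorem~\ref{t:small}, we have $\chi_r(G)\le\lceil2^{21}t\lambda^5/r\rceil$.
\end{cor}

\begin{proof}
Let $\rho=r/(2^{21}t\lambda^4)$. Repeatedly apply Theorem~\ref{t:small} to the graph induced by the uncolored vertices, and give the resulting subgraph a new color. After $\lceil\lambda/\rho\rceil$ rounds, at most $2^\lambda(1-\rho)^{\lambda/\rho}\le(2/e)^\lambda<1$ vertices are uncolored.
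\end{proof}

We can now put the four ingredients together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For the lower bound, $\chi_s(K_{t-1})\ge(t-1)/(s-1)\ge t/s$.

For the upper bound, let $G$ have no $K_t$ minor. Put
\[
w=5t^c,\qquad \lambda=\lceil\log_2 (w(2w+t)^2)\rceil,\qquad r=\lfloor s/2\rfloor+1 .
\]
Then $\lambda=O(\log t)$, $2^\lambda\ge2t$ and $2\le r\le t$. By Corollary~\ref{c:tw} and Theorem~\ref{t:reduce}, we can partition $V(G)$ into four sets, each inducing a graph with a tree-decomposition of the following kind: the adhesion sets have fewer than $t$ vertices, and the reduced torsos have no $K_t$ minor and at most $2^\lambda$ vertices. By Corollary~\ref{c:small}, every reduced torso $J$ satisfies $\chi_r(J)\le\lceil2^{21}t\lambda^5/r\rceil\le2^{23}t\lambda^5/s$. Applying Lemma~\ref{l:extend} to the four graphs, with disjoint sets of colors, we obtain
\[
\chi_s(G)\le4\left(\frac{2^{23}t\lambda^5}{s}+\frac{2t}{s}\right)=O\left(\frac ts\log^5t\right).\qedhere
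\]
\end{proof}

\section{Proof of Theorem~\ref{t:small}}\label{s:small}

Fix $t$, $r$ and $\lambda$ as in Theorem~\ref{t:small}. We call a non-null graph $H$ an \emph{expander} if
\[
|N(X)|\ge\frac{|X|}{2\lambda}\qquad\text{for every $X\subseteq V(H)$ with $|X|\le\v(H)/2$.}
\]
We first pass to a disjoint union of expanders. We then show that, in a large expander with no $K_t$ minor, a quarter of the vertices induce a sparse graph. The required subgraph is found inside these sparse graphs.

The first two lemmas are standard.

\begin{lem}\label{l:decomp}
Every graph $G$ with $\v(G)\le2^\lambda$ has an induced subgraph with at least $\v(G)/2$ vertices whose components are all expanders.
\end{lem}

\begin{proof}
Start with $G$. While some component $H$ of the current graph has a set $X$ with $|X|\le\v(H)/2$ and $|N_H(X)|<|X|/(2\lambda)$, delete $N_H(X)$ and charge $1/(2\lambda)$ to each vertex of $X$. Each step deletes at least one vertex, since $H$ is connected, and deletes fewer vertices than the total amount it charges. Whenever a vertex is charged, the order of its component drops by a factor of at least $2$. So each vertex is charged at most $\lambda$ times, and at most $\v(G)/2$ vertices are deleted.
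\end{proof}

Given $Y\subseteq V(H)$, call a set $X\subseteq V(H)$ \emph{$Y$-poor} if $|X|\le\v(H)/2$ and $|N(X)-Y|\le|X|/(4\lambda)$. The empty set is $Y$-poor, and a $Y$-poor set remains poor when $Y$ is enlarged.

\begin{lem}\label{l:paths}
Let $H$ be an expander with $m\le2^\lambda$ vertices, and let $Y\subseteq V(H)$ satisfy $|Y|\le m/(400\lambda)$. Let $X$ be an inclusion-wise maximal $Y$-poor set, and let $W=V(H)-(X\cup Y)$. Then $|X\cup Y|\le m/80$, and every two vertices of $W$ are joined in $H\setminus Y$ by a path with at most $8\lambda^2$ edges.
\end{lem}

\begin{proof}
We have $|X|/(2\lambda)\le|N(X)|\le|X|/(4\lambda)+|Y|$. Thus $|X|\le4\lambda|Y|\le m/100$, and $|X\cup Y|\le m/80$.

Let $v\in W$ and $A_0=\{v\}$. Obtain $A_{j+1}$ from $A_j$ by adding $N(A_j)\cap W$ if $|A_j|\le m/4$, and by adding $N(A_j)-Y$ otherwise. Every vertex of $A_j$ is at distance at most $j$ from $v$ in $H\setminus Y$.

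Suppose that $|A_j|\le m/4$. Then $A_j\subseteq W$ and $|X\cup A_j|\le m/2$, so the maximality of $X$ gives
\[
\frac{|X|+|A_j|}{4\lambda}<|N(X\cup A_j)-Y|\le|N(X)-Y|+|N(A_j)\cap W|.
\]
Hence $|N(A_j)\cap W|>|A_j|/(4\lambda)$. If instead $m/4<|A_j|\le m/2$, then $|N(A_j)-Y|\ge|A_j|/(2\lambda)-|Y|\ge|A_j|/(4\lambda)$. So the sets $A_j$ grow by a factor of at least $1+1/(4\lambda)$ at each step, until their size exceeds $m/2$. Since $(1+1/(4\lambda))^{4\lambda^2}\ge2^\lambda\ge m$, we have $|A_{4\lambda^2}|>m/2$. The sets obtained in this way from any two vertices of $W$ intersect, and the lemma follows.
\end{proof}

The next lemma builds a clique minor one connected set at a time, in the manner of Plotkin, Rao and Smith~\cite{PRS} and of Krivelevich and Nenadov~\cite{KN}. Each set is given a reserve of neighbors, which the later sets must meet. We spread the reserves evenly over the graph, so that only a few of them are used up.

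\begin{lem}\label{l:sparse}
Let $H$ be an expander with no $K_t$ minor and with $m$ vertices, where $2^{18}t\lambda^4\le m\le2^\lambda$. Then there is a set $U\subseteq V(H)$ with $|U|\ge m/4$ and
\[
\Delta(H[U])<\max\left\{2^{13}\lambda^3,\ \frac{2^{32}t^2\lambda^7}{m}\right\}.
\]
\end{lem}

\begin{proof}
Let
\[
b=\left\lfloor\frac{m}{2^{14}t\lambda^3}\right\rfloor,\qquad
\gamma=\max\left\{\frac{m}{8t},\frac{2\lambda m}{b}\right\},\qquad
g=\lceil\gamma\rceil,\qquad \mu=\frac{8tg}{m}.
\]
Then $b\ge16\lambda$ and $b\ge m/(2^{15}t\lambda^3)$. Also $1\le\gamma\le m/8$, so $g\le2\gamma\le m/4$, and $\mu\ge1$. Moreover,
\[
\frac gb\le\max\left\{\frac{m}{4tb},\frac{4\lambda m}{b^2}\right\}\le\max\left\{2^{13}\lambda^3,\frac{2^{32}t^2\lambda^7}{m}\right\}.
\]
If the lemma fails for $H$, we therefore have the following.

\medskip
\noindent($*$) Every set of at least $m/4$ vertices of $H$ induces a graph of maximum degree at least $g/b$.
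\medskip

We use ($*$) to find a $K_t$ minor. Let $X_0=\emptyset$. For $j=1,\ldots,2t$ in turn, put $Y_j=B_1\cup\dots\cup B_{j-1}$, let $X_j$ be a maximal $Y_j$-poor set containing $X_{j-1}$, and put $W_j=V(H)-(X_j\cup Y_j)$. We then choose sets $B_j,Q_j\subseteq V(H)$ such that
\begin{itemize}
\item[(a)] $B_j$ is connected and disjoint from $Y_j$, and $|B_j|\le16b\lambda^2$;
\item[(b)] $|Q_j|=g$, and every vertex of $Q_j$ has a neighbor in $B_j$ and belongs to fewer than $\mu$ of the sets $Q_1,\ldots,Q_{j-1}$;
\item[(c)] $B_j\cap Q_i\ne\emptyset$ for every $i<j$ with $|Q_i\cap W_j|\ge g/2$.
\end{itemize}

Suppose that the first $j-1$ steps have been carried out. By (a), we have $|Y_j|\le32tb\lambda^2\le m/(512\lambda)$, so Lemma~\ref{l:paths} applies to $Y_j$ and $X_j$.

We first choose $Q_j$. At most $2tg/\mu=m/4$ vertices belong to $\mu$ or more of the sets $Q_1,\ldots,Q_{j-1}$. Let $A$ be the set of all other vertices of $W_j$, so that $|A|\ge m-m/80-m/4\ge m/2$. We mark vertices of $A$ in rounds, starting with none marked and with $S=\emptyset$. As long as fewer than $g$ vertices are marked, at least $m/4$ vertices of $A$ are unmarked. By ($*$), one of them has at least $g/b$ unmarked neighbors in $A$. Add that vertex to $S$ and mark these neighbors. After at most $b$ rounds, at least $g$ vertices are marked; let $Q_j$ consist of $g$ of them. Then $S\subseteq W_j$, $1\le|S|\le b$, and every vertex of $Q_j$ has a neighbor in $S$.

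Next, choose $b$ vertices of $H$ independently and uniformly at random. If $|Q_i\cap W_j|\ge g/2$, then the probability that none of them lies in $Q_i\cap W_j$ is at most
\[
\left(1-\frac{g}{2m}\right)^b\le e^{-gb/(2m)}\le e^{-\lambda}<\frac1{2t}.
\]
Hence there is a set $S'\subseteq W_j$ with $|S'|\le b$ that meets $Q_i$ for every $i$ as in (c).

By Lemma~\ref{l:paths}, a fixed vertex of $S$ can be joined to each other vertex of $S\cup S'$ by a path in $H\setminus Y_j$ with at most $8\lambda^2$ edges. Let $B_j$ consist of that vertex and all vertices of these paths. Then $|B_j|\le1+(2b-1)8\lambda^2\le16b\lambda^2$, and (a), (b) and (c) hold. This finishes the construction.

Let $W=W_{2t}$. Then $W\subseteq W_j$ for all $j$, and $|V(H)-W|\le m/80$. Let $I$ be the set of indices $i\le2t$ with $|Q_i\cap W|\ge g/2$. By (b), each vertex belongs to at most $\mu+1\le2\mu$ of the sets $Q_i$. Therefore
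\[
(2t-|I|)\,\frac g2\le\sum_{i=1}^{2t}|Q_i-W|\le2\mu\cdot\frac{m}{80}=\frac{tg}{5},
\]
and so $|I|\ge t$. If $i,j\in I$ and $i<j$, then by (c) the set $B_j$ contains a vertex of $Q_i$, and by (b) this vertex has a neighbor in $B_i$. Thus the sets $B_i$ with $i\in I$ are disjoint, connected and pairwise joined by edges. They give a $K_t$ minor in $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Take the induced subgraph of $G$ given by Lemma~\ref{l:decomp}. Let $H$ be one of its components, and let $m=\v(H)$. It suffices to find a set $S\subseteq V(H)$ with
\begin{equation}\label{e:goal}
|S|\ge\frac{rm}{2^{20}t\lambda^4}\qquad\text{and}\qquad\e(H[S])<\binom r2 .
\end{equation}
Indeed, the union of these sets over all components $H$ has the required size. It induces a graph in which each component has fewer than $\binom r2$ edges, and which therefore has no $K_r$ minor.

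If $m<2^{18}t\lambda^4$, then any set of $\min\{m,r-1\}$ vertices satisfies \eqref{e:goal}, because $r/2\le r-1$ and $r\le t$. So we may assume that Lemma~\ref{l:sparse} applies; let $U$ be the set it provides. If $\Delta(H[U])<2^{13}\lambda^3$, then $U$ contains an independent set of size at least $m/(2^{15}\lambda^3)$, and this set satisfies \eqref{e:goal}.

In the remaining case, $\Delta(H[U])<2^{32}t^2\lambda^7/m$, and so $\e(H[U])\le2^{31}t^2\lambda^7$. Let $p=r/(2^{18}t\lambda^4)$, and let $S$ be a uniformly random subset of $U$ of size $\lceil p|U|\rceil$. Then $|S|\ge pm/4$, which is the first inequality in \eqref{e:goal}. If $|S|=1$, the second is trivial. Otherwise $|S|\le2p|U|$, so each edge of $H[U]$ lies in $H[S]$ with probability at most $4p^2$. The expected value of $\e(H[S])$ is then at most
\[
4p^2\cdot2^{31}t^2\lambda^7=\frac{r^2}{8\lambda}<\binom r2 ,
\]
and some choice of $S$ satisfies \eqref{e:goal}.
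\end{proof}

\section{Proof of Proposition~\ref{p:lower}}\label{s:lower}

We need two classical results. Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} proved that, with probability tending to $1$, the largest clique minor of the random graph $G(n,1/2)$ has order $(1+o(1))n/\sqrt{\log_2n}$. Kostochka~\cite{Kos} and Thomason~\cite{Tho} proved that there is a constant $a\ge1$ such that, for every $s\ge2$, average degree at least $as\sqrt{\log s}$ forces a $K_s$ minor.

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $n=\lfloor t\sqrt{\log t}\rfloor$ and $G=G(n,1/2)$. Since $n/\sqrt{\log_2n}=(\sqrt{\log2}+o(1))t$, with probability tending to $1$ the graph $G$ has no $K_t$ minor.

By Hoeffding's inequality, a given set of $m$ vertices spans fewer than $\frac14\binom m2$ edges with probability at most $e^{-m(m-1)/16}$. For $m\ge65\log n$ this is at most $n^{-4m}$. So, with probability tending to $1$, every set of $m\ge65\log n$ vertices induces a graph of average degree at least $(m-1)/4$.

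Fix a graph $G$ with both properties. For large $t$ and $s\ge\log t$, we have $130as\sqrt{\log s}\ge65\log n$. Hence every set of at least $130as\sqrt{\log s}$ vertices induces a graph with a $K_s$ minor. It follows that $\chi_s(G)\ge n/(130as\sqrt{\log s})$, which proves the proposition.
\end{proof}

\end{document}
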